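\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{hyp}{Hypothesis}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}
\newtheorem{examp}[lem]{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\pP}{\mathcal{P}}
\newcommand{\Wp}{\mathcal{W}_p}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\e}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
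\DeclareMathOperator{\trace}{trace}

\title[A short proof of the Wasserstein cutoff]{A short proof of the Wasserstein cutoff for dissipative Langevin systems with small L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short, self-contained proof of the window and profile cutoff theorems of Barrera, H\"ogele and Pardo for nonlinear dissipative systems with small additive L\'evy noise. The rescaled fluctuations around the deterministic flow are compared with a stationary Ornstein-Uhlenbeck process over one unit of time. Dissipativity contracts the error, and uniform integrability removes the nonlinear remainder. The argument is the same for all orders $p>0$ of the Wasserstein distance and needs no linearization theorem. It also covers the endpoint $p=p_*$, where $p_*$ is the order of the moment assumed of the noise.
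\end{abstract}

\maketitle

\section{\textbf{Introduction}}

\noindent We are concerned with the approach to equilibrium, for small $\e>0$, of the solution of
\begin{equation}\label{eq:SDE}
\ud X^\e_t(x)=-b(X^\e_t(x))\,\ud t+\e\,\ud L_t,\qquad X^\e_0(x)=x\in\RR^d.
\end{equation}
The drift $b\in\mathcal{C}^2(\RR^d,\RR^d)$ vanishes at the origin and may grow arbitrarily fast. We write $Q=Db(0)$.

\begin{hyp}[Dissipativity]\label{hyp:diss}
For some $\delta>0$ and all $y,z\in\RR^d$,
\[
\la b(y)-b(z),y-z\ra\geq\delta|y-z|^2.
\]
\end{hyp}

\noindent The driver $L$ is a possibly degenerate L\'evy process in $\RR^d$ with characteristic triplet $(a,\Sigma,\nu)$, the jumps of size $|z|\leq1$ being compensated.

\begin{hyp}[Moment condition]\label{hyp:mom}
For some $p_*>0$ we have $\int_{|z|>1}|z|^{p_*}\nu(\ud z)<\infty$.
\end{hyp}

\noindent Equation \eqref{eq:SDE} can be solved path by path. Indeed, $Y=X^\e-\e L$ satisfies $\dot Y_t=-b(Y_t+\e L_t)$, and the bound $\la Y_t,\dot Y_t\ra\leq|Y_t||b(\e L_t)|$ excludes explosion. The solution is therefore unique, adapted and Markov. It has a unique invariant law $\mu^\e$, see Proposition~\ref{prop:inv}.

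Barrera, H\"ogele and Pardo \cite[Theorems 1 and 2]{BHP} showed for $0<p<p_*$ that the rescaled Wasserstein distance between $X^\e_t(x)$ and $\mu^\e$ drops from $\infty$ to $0$ in a window of constant size around an explicit time of order $|\ln\e|$. They also determined when it has a limiting profile in this window. We reprove both theorems, for $0<p\leq p_*$. Our proof passes through the formula
\begin{equation}\label{eq:main}
\frac{\Wp(X^\e_t(x),\mu^\e)}{\e^{1\wedge p}}
=\Wp\Big(\frac{X^0_t(x)}{\e}+\oO_\infty,\oO_\infty\Big)+o(1)
\qquad\text{as }\e\to0,\ t\to\infty,
\end{equation}
where $\oO_\infty$ is the equilibrium of the system linearized at the origin. No relation between $\e$ and $t$ is required.

Small noise cutoff for \eqref{eq:SDE} was first studied in total variation. Barrera and Jara treated Brownian noise in \cite{BJ,BJ1}, and the second of these papers describes the profile through an $\omega$-limit set. Linear systems with L\'evy noise are the subject of \cite{BP}, and nonlinear systems with layered stable noise that of \cite{BHPTV}. The Wasserstein theory for linear drifts is due to \cite{BHPWA}, which is the source of the shift linearity and the normal growth condition below. For later work on a linear shell model and on the underdamped Langevin dynamics see \cite{BHPP} and \cite{LRS}.

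The only earlier proof of the nonlinear Wasserstein theorems that we know is the one in \cite{BHP}. It reaches \eqref{eq:main}, on the cutoff time scale, through the time-inhomogeneous linearization along $X^0(x)$. Three approximation results compare this process with $X^\e(x)$, compare it with $\oO_\infty$, and compare the two equilibria. The errors have to be controlled over times of order $|\ln\e|$. This takes a pathwise maximal inequality, a moment bootstrap, smoothed norms, and separate arguments for several ranges of $p$. The asymptotics of $X^0(x)$ are imported from \cite{BJ1} and rest on linearization by a conjugacy.

Here we compare $(X^\e(x)-X^0(x))/\e$ directly with the \emph{stationary} linear process, and only over a time interval of length one. The old error shrinks by the factor $e^{-\delta}$, and the new error tends to zero in probability. By uniform integrability, the upper limit $M$ of the $L^p$ error then satisfies $M\leq e^{-(1\wedge p)\delta}M$, so it vanishes. This one statement replaces all three approximation results. It gives no rate, but the theorems do not need one. It\^o's formula is used once, for a polynomial.

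The tools are classical. Synchronous coupling with the linearized equation is used in \cite{BHP}, and in \cite{Ba} to approximate $\mu^\e$ for Brownian noise under a growth condition on $D^2b$. Setting the large jumps aside is a standard device, see \cite{Ap,KP}. Our treatment of $X^0(x)$ is the usual asymptotic integration by variation of constants, as in \cite[Chapter 13]{CL} and \cite[Chapter X]{Ha}. The contribution of this article is the way these tools are combined. No result from the cutoff literature is used without proof.

Section~\ref{sec:setting} states the results, Section~\ref{sec:examples} gives two examples, and Section~\ref{sec:proofs} contains the main argument. The three appendices prove the basic estimates, the existence of $\mu^\e$, and the asymptotics of the flow.

\section{\textbf{Setting and main results}}\label{sec:setting}

\noindent From now on Hypotheses~\ref{hyp:diss} and~\ref{hyp:mom} are in force and $p\in(0,p_*]$ is fixed.

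\subsection{The Wasserstein distance}
For a random vector $U$ put $\|U\|_p=\EE[|U|^p]^{1\wedge(1/p)}$. For every $p>0$ this functional obeys the triangle inequality, and $\|cU\|_p=|c|^{1\wedge p}\|U\|_p$. The Wasserstein distance is
\[
\Wp(\mu_1,\mu_2)=\inf\{\|U_1-U_2\|_p:\ U_1\sim\mu_1,\ U_2\sim\mu_2\}.
\]
A random vector in an argument of $\Wp$ stands for its law. We use the standard fact that $\Wp$ is a complete metric on the laws with finite $p$-th moment, and that convergence in $\Wp$ implies weak convergence \cite[Theorems 6.9 and 6.18]{Vi}. For $p<1$ this is the case of order one for the metric $|y-z|^p$. The next lemma is essentially \cite[Lemma 2.2 d)]{BHPWA}.

\begin{lem}[Shifts]\label{lem:shift}
If $\|U\|_p<\infty$, then $u\mapsto\Wp(u+U,U)$ is uniformly continuous on $\RR^d$ and
\[
|u|^{1\wedge p}-2\|U\|_p\leq\Wp(u+U,U)\leq|u|^{1\wedge p}.
\]
For $p\geq1$ the upper bound is an equality.
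\end{lem}

\begin{proof}
The obvious coupling gives $\Wp(u+U,u'+U)\leq|u-u'|^{1\wedge p}$, hence the continuity and the upper bound. Let $U',U''$ be any two copies of $U$ on a common space. Then $\|u+U'-U''\|_p$ is at least $|u|^{1\wedge p}-2\|U\|_p$. For $p\geq1$ it is also at least $|\EE[u+U'-U'']|=|u|$.
\end{proof}

\begin{prop}[Invariant measure]\label{prop:inv}
For each $\e>0$, equation \eqref{eq:SDE} has exactly one invariant probability measure $\mu^\e$. It has a finite $p$-th moment, and $\Wp(X^\e_t(x),\mu^\e)\to0$ as $t\to\infty$ for every $x$.
\end{prop}

\noindent This is proved in Appendix~\ref{app:inv}. Differentiating Hypothesis~\ref{hyp:diss} at the origin gives $\la Qy,y\ra\geq\delta|y|^2$. So the eigenvalues of $Q$ have real part at least $\delta$, and the proposition applies to
\begin{equation}\label{eq:OU}
\ud\oO_t=-Q\oO_t\,\ud t+\ud L_t.
\end{equation}
Let $\oO_\infty$ have the invariant law of \eqref{eq:OU}, and set
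\[
\Psi(u)=\Wp(u+\oO_\infty,\oO_\infty),\qquad u\in\RR^d.
\]

\subsection{Asymptotics of the deterministic flow}
The following statement corresponds to \cite[Lemma B.2]{BJ1} and \cite[Lemma 2.2]{BHP}. A direct proof is in Appendix~\ref{app:flow}.

\begin{lem}\label{lem:flow}
For each $x\neq0$ there are $\fq>0$, $\ell\in\{1,\dots,d\}$ and a trigonometric polynomial
\[
v(t)=\sum_{k=-n}^ne^{i\theta_kt}v_k,\qquad
0=\theta_0<\theta_1<\dots<\theta_n,\quad\theta_{-k}=-\theta_k,\quad v_{-k}=\bar v_k\in\CC^d,
\]
such that
\begin{equation}\label{eq:flow}
\lim_{t\to\infty}\Big|\frac{e^{\fq t}}{t^{\ell-1}}X^0_t(x)-v(t)\Big|=0
\qquad\text{and}\qquad\inf_{t\in\RR}|v(t)|>0.
\end{equation}
Among the $v_k$ only $v_0$ may vanish, and the nonzero ones are linearly independent.
\end{lem}

\noindent All these objects depend on $x$. Let $\omega(x)$ be the set of accumulation points of $v(t)$ as $t\to\infty$. It is a nonempty compact subset of $\RR^d\setminus\{0\}$.

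\subsection{Main results}
Fix $x\neq0$ and window sizes $w_\e$ with $w_\e\to w>0$ as $\e\to0$. For $r\in\RR$ and small $\e$ define
\[
\ft_\e=\frac{|\ln\e|}{\fq}+\frac{\ell-1}{\fq}\ln|\ln\e|,\qquad
\dD_\e(r)=\frac{\Wp(X^\e_{\ft_\e+rw_\e}(x),\mu^\e)}{\e^{1\wedge p}},\qquad
\kappa(r)=\frac{e^{-\fq rw}}{\fq^{\ell-1}}.
\]

\begin{thm}[Window cutoff]\label{thm:window}
For every $0<p\leq p_*$,
\[
\lim_{r\to\infty}\limsup_{\e\to0}\dD_\e(r)=0
\qquad\text{and}\qquad
\lim_{r\to-\infty}\liminf_{\e\to0}\dD_\e(r)=\infty.
\]
\end{thm}

\begin{thm}[Profile cutoff]\label{thm:profile}
Let $0<p\leq p_*$.
\begin{enumerate}
\item The following are equivalent.
\begin{enumerate}
\item[i)] For each $\lambda>0$ the map $u\mapsto\Psi(\lambda u)$ is constant on $\omega(x)$.
\item[ii)] The limit $\pP(r)=\lim_{\e\to0}\dD_\e(r)$ exists for each $r\in\RR$.
\end{enumerate}
When they hold, $\pP(r)=\Psi(\kappa(r)u)$ for every $u\in\omega(x)$.
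\item Let $p\geq1$. Then i) and ii) hold if and only if $\omega(x)$ lies on a Euclidean sphere centered at the origin. In that case $\pP(r)=\kappa(r)|u|$ for every $u\in\omega(x)$.
\item Let $p\geq1$ and assume the non-resonance condition
\begin{equation}\label{eq:nonres}
h_1\theta_1+\dots+h_n\theta_n\neq0\qquad\text{for all }h\in\ZZ^n\setminus\{0\}.
\end{equation}
Then i) and ii) are equivalent to normal growth: the vectors
\[
v_0,\ \Rea v_1,\ \Ima v_1,\ \dots,\ \Rea v_n,\ \Ima v_n
\]
are pairwise orthogonal, and $|\Rea v_k|=|\Ima v_k|$ for $k=1,\dots,n$.
\end{enumerate}
\end{thm}

\begin{cor}[Moments cutoff]\label{cor:mom}
For $0<p\leq p_*$, the lower and upper limits of $\e^{-p}\,\EE[|X^\e_{\ft_\e+rw_\e}(x)|^p]$ as $\e\to0$ both tend to $\EE[|\oO_\infty|^p]$ as $r\to\infty$, and to $\infty$ as $r\to-\infty$.
\end{cor}

\begin{rem}[Comparison with the statements in \cite{BHP}]\hfill
\begin{enumerate}
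\item There the expansion \eqref{eq:flow} is written for $X^0_{t+\tau}(x)$, where $\tau$ is an entrance time into the domain of a conjugacy. A trigonometric polynomial that tends to zero vanishes identically. Hence such an expansion has the same $\fq$ and $\ell$ as ours, and its oscillating part is $e^{-\fq\tau}v(t+\tau)$. This multiplies $\omega(x)$ by $e^{-\fq\tau}$ and $v_k$ by $e^{(-\fq+i\theta_k)\tau}$, which affects none of the conditions in Theorem~\ref{thm:profile}. To keep the same profile, $\kappa$ must be multiplied by $e^{\fq\tau}$. The factor $e^{-\fq\tau}$ in \cite[Theorem 2]{BHP} is a sign misprint, as the case $b(y)=y$, $L=0$ shows.
\item The non-resonance condition is printed in \cite{BHP} with ``$\in2\pi\ZZ$'' where ``$\notin2\pi\ZZ$'' is meant, see Example~\ref{ex:res}. The intended condition implies \eqref{eq:nonres}.
\end{enumerate}
\end{rem}

\section{\textbf{Examples}}\label{sec:examples}

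\begin{examp}[The Fermi-Pasta-Ulam-Tsingou potential]
Let $b(y)=(1+|y|^2)y$, the gradient field considered in \cite[Section 3]{BHP}. Then
\[
X^0_t(x)=\frac{e^{-t}x}{\sqrt{1+(1-e^{-2t})|x|^2}},
\]
so $\fq=\ell=1$ and $\omega(x)$ is the single point $x/\sqrt{1+|x|^2}$. There is profile cutoff at time $|\ln\e|$ for all $0<p\leq p_*$. For $1\leq p\leq p_*$ the profile is $e^{-rw}|x|/\sqrt{1+|x|^2}$.
\end{examp}

\begin{examp}[Resonant frequencies]\label{ex:res}
Identify $\RR^4$ with $\CC^2$ and let
\[
v(t)=\big(e^{6\pi it}+e^{2\pi it},\ 2e^{2\pi it}-\tfrac12e^{-2\pi it}\big).
\]
The coefficients of $\cos6\pi t$, $\sin6\pi t$, $\cos2\pi t$, $\sin2\pi t$ are $(1,0)$, $(i,0)$, $(1,\frac32)$, $(i,\frac52i)$. They form a real basis, so $\dot v=Av$ for a real $4\times4$ matrix $A$. Take $\fq$ larger than the operator norm of $A$, $b(y)=\fq y-Ay$ and $x=v(0)$. Then $X^0_t(x)=e^{-\fq t}v(t)$ and $|v(t)|^2=25/4$ for all $t$. Thus there is profile cutoff for $1\leq p\leq p_*$, although the basis is not orthogonal. Condition \eqref{eq:nonres} cannot be dropped from Theorem~\ref{thm:profile}(3), nor replaced by $\theta_k\in2\pi\ZZ$.
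\end{examp}

\section{\textbf{Proofs of the main results}}\label{sec:proofs}

\noindent Write
\begin{equation}\label{eq:U}
\varphi_t=X^0_t(x),\qquad U^\e_t=\frac{X^\e_t(x)-\varphi_t}{\e}.
\end{equation}
We use two facts from Appendix~\ref{app:est}. Lemma~\ref{lem:comp} is a pathwise comparison inequality, which gives in particular $|\varphi_t|\leq e^{-\delta t}|x|$. Lemma~\ref{lem:UI} says that the variables $|U^\e_t|^p$, $\e>0$, $t\geq0$, are uniformly integrable.

\subsection{The first order approximation}
Let $(\oO_t)_{t\geq0}$ be the stationary solution of \eqref{eq:OU}. It is driven by the same $L$ as $X^\e(x)$ and starts from an independent copy of $\oO_\infty$.

\begin{prop}\label{prop:approx}
For every $x\in\RR^d$ we have $\|U^\e_t-\oO_t\|_p\to0$ as $(\e,t)\to(0,\infty)$.
\end{prop}

\begin{proof}
Put $Z=\varphi+\e\oO$ and $G^\e_t=|U^\e_t-\oO_t|$. The noise cancels in $X^\e-Z=\e(U^\e-\oO)$, and
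\[
\ud(X^\e_s-Z_s)=-\big(b(X^\e_s)-b(Z_s)\big)\ud s-f_s\,\ud s,\qquad
f_s=b(\varphi_s+\e\oO_s)-b(\varphi_s)-\e Q\oO_s.
\]
Let $S_t=\sup_{t\leq s\leq t+1}|\oO_s|$ and $\rho(c)=\sup_{|y|\leq c}|Db(y)-Q|$. By the mean value inequality,
\[
|f_s|\leq\e R^\e_t\quad\text{for }s\in[t,t+1],\qquad\text{where }R^\e_t=S_t\,\rho(e^{-\delta t}|x|+\e S_t).
\]
Lemma~\ref{lem:comp} on $[t,t+1]$ gives $G^\e_{t+1}\leq e^{-\delta}G^\e_t+R^\e_t$. Since $G^\e_t\geq0$, it follows that
\begin{equation}\label{eq:step}
G^\e_{t+1}\leq e^{-\delta}G^\e_t+\min\{R^\e_t,G^\e_{t+1}\}.
\end{equation}
The variable $S_t$ is finite, its law does not depend on $t$, and $\rho(c)\to0$ as $c\to0$. Hence $R^\e_t\to0$ in probability as $(\e,t)\to(0,\infty)$. By Lemma~\ref{lem:UI} and the stationarity of $\oO$, the variables $(G^\e_t)^p$ are uniformly integrable. So the minimum in \eqref{eq:step} tends to zero in $L^p$, and
\[
M=\limsup_{(\e,t)\to(0,\infty)}\|G^\e_t\|_p
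\]
is finite. Now \eqref{eq:step} yields $M\leq e^{-(1\wedge p)\delta}M$, that is, $M=0$.
\end{proof}

\subsection{Derivation of the cutoff phenomenon}
Let $\hat\mu^\e$ be the image of $\mu^\e$ under $y\mapsto y/\e$. For fixed $\e$, Proposition~\ref{prop:inv} and $\varphi_t\to0$ show that $\Wp(U^\e_t,\hat\mu^\e)\to0$ as $t\to\infty$. Therefore Proposition~\ref{prop:approx} gives
\[
\Wp(\hat\mu^\e,\oO_\infty)\leq\limsup_{t\to\infty}\|U^\e_t-\oO_t\|_p\longrightarrow0\qquad\text{as }\e\to0.
\]
By scaling, the left-hand side of \eqref{eq:main} equals $\Wp(\varphi_t/\e+U^\e_t,\hat\mu^\e)$. By the triangle inequality, it differs from $\Psi(\varphi_t/\e)$ by at most $\|U^\e_t-\oO_t\|_p+\Wp(\hat\mu^\e,\oO_\infty)$. This proves \eqref{eq:main}.

Now fix $r$ and put $s_\e=\ft_\e+rw_\e$. As $\e\to0$,
\[
\frac{s_\e^{\ell-1}e^{-\fq s_\e}}{\e}=\Big(\frac{s_\e}{|\ln\e|}\Big)^{\ell-1}e^{-\fq rw_\e}\longrightarrow\kappa(r).
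\]
Since $v$ is bounded and Lipschitz, \eqref{eq:flow} implies
\begin{equation}\label{eq:drift}
\varphi_{s_\e}/\e=\kappa(r)\,v(\ft_\e+rw)+o(1).
\end{equation}
With \eqref{eq:main} and Lemma~\ref{lem:shift} we obtain $\dD_\e(r)=\Psi(\kappa(r)v(\ft_\e+rw))+o(1)$. The map $\e\mapsto\ft_\e+rw$ is continuous and tends to infinity, so the accumulation points of $v(\ft_\e+rw)$ are exactly the points of $\omega(x)$. As $v$ is bounded and $\Psi$ is continuous,
\begin{equation}\label{eq:acc}
\{\text{accumulation points of }\dD_\e(r)\text{ as }\e\to0\}=\{\Psi(\kappa(r)u):u\in\omega(x)\}.
\end{equation}
Moreover, $\dD_\e(r)$ stays bounded as $\e\to0$.

\subsection{Proof of Theorem~\ref{thm:window} and Corollary~\ref{cor:mom}}
Choose $0<c\leq C<\infty$ with $c\leq|v(t)|\leq C$ for all $t$. By \eqref{eq:acc} and Lemma~\ref{lem:shift},
\[
(c\kappa(r))^{1\wedge p}-2\|\oO_\infty\|_p\leq\liminf_{\e\to0}\dD_\e(r)\leq\limsup_{\e\to0}\dD_\e(r)\leq(C\kappa(r))^{1\wedge p}.
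\]
Since $\kappa(r)\to0$ as $r\to\infty$ and $\kappa(r)\to\infty$ as $r\to-\infty$, the theorem follows. By Proposition~\ref{prop:approx} and \eqref{eq:drift},
\[
\|X^\e_{s_\e}(x)/\e\|_p=\|\kappa(r)v(\ft_\e+rw)+\oO_\infty\|_p+o(1).
\]
The norm on the right is within $(C\kappa(r))^{1\wedge p}$ of $\|\oO_\infty\|_p$ and is at least $(c\kappa(r))^{1\wedge p}-\|\oO_\infty\|_p$. This gives the corollary. \qed

\subsection{Proof of Theorem~\ref{thm:profile}}
The limit $\pP(r)$ exists if and only if the set \eqref{eq:acc} is a single point, and it then equals that point. Since $\kappa$ maps $\RR$ onto $(0,\infty)$, item (1) follows. For $p\geq1$ we have $\Psi(u)=|u|$, which gives item (2).

For item (3), note that $\omega(x)$ lies on a centered sphere if and only if
\[
|v(t)|^2=\sum_{j,k=-n}^ne^{i(\theta_j+\theta_k)t}\,v_j\cdot v_k
\]
converges as $t\to\infty$. Here the dot is the complex bilinear extension of the scalar product. The total coefficient of a frequency $\gamma$ is $\lim_{T\to\infty}T^{-1}\int_0^Te^{-i\gamma t}|v(t)|^2\ud t$. Hence $|v(t)|^2$ converges if and only if this coefficient vanishes for all $\gamma\neq0$. Under \eqref{eq:nonres}, a nonzero sum $\theta_j+\theta_k$ determines the unordered pair $\{j,k\}$. So the condition reads
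\[
v_j\cdot v_k=0\qquad\text{whenever }j\neq-k.
\]
For $k\geq1$, the equation $v_k\cdot v_k=0$ says that $\Rea v_k$ and $\Ima v_k$ are orthogonal and of equal length. For $0\leq j<k$, the equations $v_j\cdot v_k=v_j\cdot\bar v_k=0$ say that $\Rea v_j$ and $\Ima v_j$ are both orthogonal to $\Rea v_k$ and $\Ima v_k$. The remaining equations are complex conjugates of these. This is the normal growth condition. \qed

\appendix

\section{\textbf{Pathwise and $L^p$ estimates}}\label{app:est}

\begin{lem}[Comparison]\label{lem:comp}
Let $y,z$ be c\`adl\`ag paths in $\RR^d$ with
\[
\ud(y_t-z_t)=-\big(b(y_t)-b(z_t)\big)\ud t-f_t\,\ud t+\ud h_t.
\]
Here $f$ is measurable and locally bounded, and $h$ is a step function with finitely many jumps $\Delta h_s$ in bounded intervals. Then
\[
|y_t-z_t|\leq e^{-\delta t}|y_0-z_0|+\int_0^te^{-\delta(t-s)}|f_s|\,\ud s+\sum_{0<s\leq t}e^{-\delta(t-s)}|\Delta h_s|.
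\]
\end{lem}

\begin{proof}
Between the jumps of $h$, both $y-z$ and $g=|y-z|$ are locally Lipschitz, and $\dot g\leq-\delta g+|f|$ almost everywhere. Where $g>0$ this follows from Hypothesis~\ref{hyp:diss}. Where $g=0$, the derivative $\dot g$ vanishes if it exists. At a jump, $g$ increases by at most $|\Delta h_s|$. Multiply by $e^{\delta t}$ and integrate.
\end{proof}

\noindent The case $f=h=0$ shows that
\begin{equation}\label{eq:contr}
|X^\e_t(x)-X^\e_t(x')|\leq e^{-\delta t}|x-x'|\qquad\text{for all }\e\geq0.
\end{equation}
Taking $\e=0$ and $x'=0$ gives $|\varphi_t|\leq e^{-\delta t}|x|$.

\begin{lem}[Uniform integrability]\label{lem:UI}
With the notation \eqref{eq:U}, the family $\{|U^\e_t|^p:\e>0,\ t\geq0\}$ is uniformly integrable for every $x\in\RR^d$.
\end{lem}

\begin{proof}
\emph{Bounded jumps.} Suppose first that $\nu(\{|z|>1\})=0$. Let $V(u)=|u|^m$ with an even integer $m>p$. The generator of $L$ maps $V$ to
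\[
\aA V(u)=\la a,\nabla V(u)\ra+\tfrac12\trace(\Sigma D^2V(u))+\int_{|z|\leq1}\big(V(u+z)-V(u)-\la z,\nabla V(u)\ra\big)\nu(\ud z).
\]
The integrand is a polynomial in $u$ of degree at most $m-2$, with coefficients of order $|z|^2$. So $\aA V$ is a polynomial of degree less than $m$, and $\aA V\leq\delta V+K$ for a constant $K\geq0$.

We have $U^\e_0=0$ and $\ud U^\e_t=-\beta_t\,\ud t+\ud L_t$, where $\beta_t=(b(X^\e_t)-b(\varphi_t))/\e$. Hypothesis~\ref{hyp:diss} gives $\la\nabla V(U^\e_t),\beta_t\ra\geq m\delta V(U^\e_t)\geq2\delta V(U^\e_t)$. By It\^o's formula,
\[
e^{\delta t}V(U^\e_t)\leq K\int_0^te^{\delta s}\,\ud s+M_t
\]
for a local martingale $M$ with $M_0=0$. Stopping and Fatou's lemma yield $\EE[|U^\e_t|^m]\leq K/\delta$ for all $\e$ and $t$. Since $m>p$, the claim holds in this case.

\smallskip
\emph{General case.} Let $N$ be the compound Poisson process formed by the jumps of $L$ of size greater than one. Define $\tilde X^\e$ and $\tilde U^\e$ as before, with the L\'evy process $L-N$ in place of $L$. The first step applies to $\tilde U^\e$. Lemma~\ref{lem:comp} for $X^\e$ and $\tilde X^\e$, with $f=0$ and $h=\e N$, gives
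\[
|U^\e_t-\tilde U^\e_t|\leq J_t:=\sum_{s\leq t}e^{-\delta(t-s)}|\Delta N_s|.
\]
The law of the jumps of $N$ on $[0,t]$ is invariant under $s\mapsto t-s$. Hence $J_t$ is stochastically dominated by
\[
J=\sum_{k\geq0}e^{-\delta k}\xi_k,\qquad\xi_k=\sum_{k<s\leq k+1}|\Delta N_s|.
\]
The $\xi_k$ are identically distributed. Each is the sum of a Poisson number $\eta$ of i.i.d.\ terms $\zeta_i$, which are independent of $\eta$ and have a finite $p$-th moment by Hypothesis~\ref{hyp:mom}. Thus $\EE[\xi_0^p]\leq\EE[\eta^{p+1}]\,\EE[\zeta_1^p]<\infty$, and
\[
\|J\|_p\leq\|\xi_0\|_p\sum_{k\geq0}e^{-(1\wedge p)\delta k}<\infty.
\]
So the $J_t^p$ are uniformly integrable, and we conclude from $|U^\e_t|^p\leq2^p(|\tilde U^\e_t|^p+J_t^p)$.
\end{proof}

\section{\textbf{Existence of the invariant measure}}\label{app:inv}

\begin{proof}[Proof of Proposition~\ref{prop:inv}]
Let $\mu P_t$ be the law at time $t$ of the solution with initial law $\mu$. By Lemma~\ref{lem:UI}, $X^\e_t(0)$ has a finite $p$-th moment. By \eqref{eq:contr}, $P_t$ then preserves the laws with finite $p$-th moment. Starting two solutions from any coupling independent of $L$, we get from \eqref{eq:contr} that
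\[
\Wp(\mu P_t,\mu'P_t)\leq e^{-(1\wedge p)\delta t}\,\Wp(\mu,\mu').
\]
By Banach's theorem, $P_1$ has a unique fixed point $\mu^\e$ in this space. Each $\mu^\e P_t$ is also a fixed point of $P_1$, so $\mu^\e$ is invariant. The display shows that $X^\e_t(x)\to\mu^\e$ in $\Wp$, hence in law, for every $x$. By dominated convergence, $\mu P_t\to\mu^\e$ weakly for every probability measure $\mu$, which proves uniqueness.
\end{proof}

\section{\textbf{Asymptotics of the deterministic flow}}\label{app:flow}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
The path $\varphi$ stays in the ball $|z|\leq|x|$. On this ball $|b(z)|\leq K|z|$ and $|b(z)-Qz|\leq K|z|^2$ for some $K$. Thus $e^{-Kt}|x|\leq|\varphi_t|\leq e^{-\delta t}|x|$, and
\[
\alpha=\sup\{c:\varphi_t=O(e^{-ct})\text{ as }t\to\infty\}
\]
lies in $[\delta,K]$. Choose $\beta\in(\alpha,2\alpha)$ which is not the real part of an eigenvalue of $Q$. Then
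\[
\dot\varphi_t=-Q\varphi_t+f_t,\qquad f_t=Q\varphi_t-b(\varphi_t)=O(e^{-\beta t}).
\]
Let $\Pi$ be the real spectral projection of $Q$ for the eigenvalues with real part less than $\beta$. For some $\eta>0$ and all $s\geq0$ we have $e^{Qs}\Pi=O(e^{(\beta-\eta)s})$ and $e^{-Qs}(I-\Pi)=O(e^{-(\beta+\eta)s})$. So $y=\Pi x+\int_0^\infty e^{Qs}\Pi f_s\,\ud s$ is well defined. Variation of constants gives
\begin{equation}\label{eq:voc}
\varphi_t-e^{-Qt}y=e^{-Qt}(I-\Pi)x+\int_0^te^{-Q(t-s)}(I-\Pi)f_s\,\ud s-\int_t^\infty e^{Q(s-t)}\Pi f_s\,\ud s=O(e^{-\beta t}).
\end{equation}
Since $\beta>\alpha$, the definition of $\alpha$ forces $y\neq0$.

Decompose $y=\sum_\lambda y_\lambda$ along the generalized eigenspaces of $Q$ in $\CC^d$. Then
\[
e^{-Qt}y=\sum_\lambda\sum_{j=0}^{d-1}e^{-\lambda t}\,\frac{t^j}{j!}\,(\lambda I-Q)^jy_\lambda.
\]
Let $\fq$ be the smallest value of $\Rea\lambda$ with $y_\lambda\neq0$. As $y=\Pi y$, we have $\delta\leq\fq<\beta$. Let $\ell-1$ be the largest power $j$ that has a nonzero coefficient for some $\lambda$ with $\Rea\lambda=\fq$, and put
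\[
v(t)=\sum_{\Rea\lambda=\fq}e^{-it\Ima\lambda}\,\frac{(\lambda I-Q)^{\ell-1}y_\lambda}{(\ell-1)!}.
\]
Then $t^{1-\ell}e^{\fq t}e^{-Qt}y-v(t)\to0$. Together with \eqref{eq:voc} and $\fq<\beta$, this gives the limit in \eqref{eq:flow}.

Since $y$ is real, $y_{\bar\lambda}=\bar y_\lambda$, so $v$ has the stated form. Its nonzero coefficients $v_k$, of which there is at least one, lie in different generalized eigenspaces and are therefore linearly independent. Consequently $|\sum_k\zeta_kv_k|$ has a positive minimum on the torus $\{|\zeta_k|=1\text{ for all }k\}$, and $\inf_t|v(t)|>0$.
\end{proof}

\end{document}
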